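\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\runin}[1]{\par\vspace{0.5em}\noindent\textbf{#1}\ }
\newcommand{\AtCCS}{\textsc{AtCCS}}
\newcommand{\rn}[1]{\textup{\textsc{(#1)}}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\out}[1]{\overline{#1}}
\newcommand{\rd}[1]{\mathtt{rd}\,#1}
\newcommand{\wt}[1]{\mathtt{wt}\,#1}
\newcommand{\End}{\mathtt{end}}
\newcommand{\Retry}{\mathtt{retry}}
\newcommand{\orelse}{\;\mathtt{orElse}\;}
\newcommand{\atm}{\mathtt{atom}}
\newcommand{\blk}[2]{\{\!|#1|\!\}_{#2}}
\newcommand{\hide}[2]{\setminus^{#1}#2}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\WT}{\mathrm{WT}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wtr}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\Srel}{\mathrel{\mathcal S}}

\begin{document}
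\title{Asynchronous Bisimilarity for Atomic Transactions:\\
A Correction and a Short Congruence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The calculus \AtCCS\ of Acciai, Boreale and Dal Zilio models software
transactional memory by letting an asynchronous CCS process consume and
produce several messages atomically. Its main theorem states that weak
asynchronous bisimilarity is a congruence.

We show that this theorem is false as stated: the relation is neither
transitive nor preserved by hiding. There are two independent causes, one
in the bisimulation game and one in the labeled semantics. We amend both
and prove the resulting congruence theorem for the whole calculus.

The proof is short. We pair each process with its pending messages and let
the observer add and remove them, after which one closure argument handles
all the operators. We also prove that the original equivalence of atomic
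expressions is a congruence and is sound for the amended bisimilarity.
\end{abstract}

\section{Introduction}

A programmer who replaces a component by an equivalent one expects the rest
of the program not to notice. Software transactional memory, in which
shared data are accessed inside atomic blocks instead of under locks, is
valued largely because it supports such modular reasoning~\cite{HMPH}. In a
process calculus, the corresponding guarantee is a congruence theorem.

Acciai, Boreale and Dal Zilio~\cite{ABD} introduced \AtCCS\ to study this
question. They extended the asynchronous bisimilarity of Amadio, Castellani
and Sangiorgi~\cite{ACS} to transitions that consume a multiset of
messages. Their Theorem~1 asserts that the resulting relation $\approx_a$
is a congruence. The argument treats each operator separately, using
commutation lemmas for outputs, three bisimulations up to strong
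bisimilarity, and case analyses on differences of multisets. We know of no
other proof. (All references to~\cite{ABD} are to the arXiv version.)

That statement cannot be proved, because it is false. \emph{What we prove
is therefore an amended theorem, not the literal one.} Our two main results
are: (1) two small counterexamples, which expose independent defects
(Section~\ref{sec:bisim}); and (2) a short proof that, once both defects
are removed, bisimilarity is an equivalence preserved by every context of
the full calculus (Section~\ref{sec:amend}). One amendment takes as the
definition of transitions the rules on which the argument of~\cite{ABD}
already runs. The other forbids a process to answer a challenge with
messages that nobody has supplied. The companion results of~\cite{ABD} on
atomic expressions survive, as do its three laws for processes.

The simplification comes from observing pending messages instead of inputs,
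an idea known from open Petri nets~\cite{BCEHK}. When one component of a
parallel composition moves, we withdraw all pending messages from the other
component and hand them to the one that moves. It then no longer matters
how many messages a transaction reads, or where they came from.
Section~\ref{sec:rel} discusses related works. Appendix~\ref{app:cong}
contains the entire proof of the congruence theorem, and
Appendix~\ref{app:atom} treats atomic expressions. No external result is
used in either.

\section{The calculus}\label{sec:calc}

This section recalls \AtCCS\ from~\cite{ABD}.

\runin{Syntax.}
Let $a,b,c$ range over names. Actions $\alpha$, atomic expressions $M$,
ongoing expressions $A$ and processes $P$ are given by
\[
\begin{array}{rcl}
\alpha &::=& \rd a \ \big|\ \wt a\\
M,N &::=& \End \ \big|\ \Retry \ \big|\ \alpha.M \ \big|\ M\orelse N\\
A,B &::=& (M)_{\sigma;\delta} \ \big|\ A\orelse B\\
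P,Q &::=& \nil \ \big|\ \out a \ \big|\ a.P \ \big|\ {*a}.P \ \big|\
  (P\mid Q) \ \big|\ P\hide n a \ \big|\ \atm(M) \ \big|\ \blk AM .
\end{array}
\]
A \emph{state} $\sigma$ is a finite multiset of names, read as pending
messages, and a \emph{log} $\delta$ is a finite sequence of actions. We
call the state in $(M)_{\sigma;\delta}$ its \emph{snapshot}. In
$P\hide n a$ the name $a$ is private and $n\ge0$ messages are pending on
it. The block $\blk AM$ is a running attempt at the transaction $M$.

\runin{Notation.}
The letters $\sigma,\rho,\theta,\gamma$ denote multisets, with sum
$\uplus$ and truncated difference $\setminus$, and $\{a^n\}$ consists of
$n$ copies of $a$. The multisets of names read and written in $\delta$ are
$\RD(\delta)$ and $\WT(\delta)$. A log \emph{fits} $\sigma$ if
$\RD(\delta)\subseteq\sigma$. We write $\out\rho$ for the parallel
composition of the outputs on the elements of $\rho$. When $\rho$ is empty,
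$\out\rho$ stands for $\nil$ and $P\mid\out\rho$ stands for $P$.

\runin{Operational Semantics.}
Table~\ref{tab:red} defines reduction $\red$ on pairs $P;\sigma$ and
evaluation $\mapsto$ on ongoing expressions. A transaction takes a
snapshot, builds a log against it, and then commits or starts again.

\begin{table}[t]
\centering\small
\fbox{$\begin{array}{ll}
\rn{out} & \out a;\sigma\red\nil;\sigma\uplus\{a\}\\
\rn{in} & a.P;\sigma\uplus\{a\}\red P;\sigma\\
\rn{rep} & {*a}.P;\sigma\uplus\{a\}\red P\mid{*a}.P;\sigma\\
\rn{par} & P\mid Q;\sigma\red P'\mid Q;\sigma'
  \quad\text{if } P;\sigma\red P';\sigma'\\
\rn{com} & P\mid Q;\sigma\red P'\mid Q';\sigma
  \quad\text{if } P;\sigma\red P';\sigma\uplus\{a\}
  \text{ and } Q;\sigma\uplus\{a\}\red Q';\sigma\\
\rn{hid} & P\hide n a;\sigma\red P'\hide m a;\sigma'
  \quad\text{if } P;\sigma\uplus\{a^n\}\red P';\sigma'\uplus\{a^m\},\
  a\notin\sigma,\sigma'\\
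\rn{atSt} & \atm(M);\sigma\red\blk{(M)_{\sigma;\epsilon}}M;\sigma\\
\rn{atPass} & \blk AM;\sigma\red\blk{A'}M;\sigma
  \quad\text{if } A\mapsto A'\\
\rn{atRe} & \blk{(\Retry)_{\rho;\delta}}M;\sigma\red\atm(M);\sigma\\
\rn{atFail} & \blk{(\End)_{\rho;\delta}}M;\sigma\red\atm(M);\sigma
  \quad\text{if $\delta$ does not fit $\sigma$}\\
\rn{atOk} & \blk{(\End)_{\rho;\delta}}M;\sigma\uplus\RD(\delta)
  \red\out{\WT(\delta)};\sigma\\[0.8em]
\rn{ARdOk} & (\rd a.M)_{\sigma;\delta}\mapsto(M)_{\sigma;\delta.\rd a}
  \quad\text{if $\delta.\rd a$ fits $\sigma$}\\
\rn{ARdF} & (\rd a.M)_{\sigma;\delta}\mapsto(\Retry)_{\sigma;\delta}
  \quad\text{otherwise}\\
\rn{AWr} & (\wt a.M)_{\sigma;\delta}\mapsto(M)_{\sigma;\delta.\wt a}\\
\rn{AOI} & (M\orelse N)_{\sigma;\delta}\mapsto
  (M)_{\sigma;\delta}\orelse(N)_{\sigma;\delta}\\
\rn{AOF} & (\Retry)_{\sigma;\delta}\orelse B\mapsto B\\
\rn{AOE} & (\End)_{\sigma;\delta}\orelse B\mapsto(\End)_{\sigma;\delta}\\
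\rn{AOL} & A\orelse B\mapsto A'\orelse B\quad\text{if } A\mapsto A'\\
\rn{AOR} & A\orelse B\mapsto A\orelse B'\quad\text{if } B\mapsto B'
\end{array}$}
\vspace{0.5em}
\caption{Reduction and evaluation. The mirror images of the rules for
parallel composition are omitted.}\label{tab:red}
\end{table}

\section{Bisimulation Semantics}\label{sec:bisim}

We recall the original definitions and show that they do not yield a
congruence.

\runin{Labeled Semantics.}
A label $\mu$ is an output $\out a$ or a multiset $\theta$ of consumed
messages, where $\tau$ abbreviates $\emptyset$ and $a$ abbreviates $\{a\}$.
In~\cite{ABD}, transitions are \emph{derived} from reductions:
$P\tr{\out a}P'$ if $P;\sigma\red P';\sigma\uplus\{a\}$ for some $\sigma$,
and $P\tr\theta P'$ if $P;\sigma\uplus\theta\red P';\sigma$ for some
$\sigma$. We write $\Rightarrow$ for a possibly empty sequence of
$\tau$-transitions, and $\wtr\mu$ for $\Rightarrow\tr\mu\Rightarrow$ when
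$\mu\ne\tau$. We read $\wtr\tau$ as $\Rightarrow$, as~\cite{ABD} does in
its discussion of the silent case and in its proof of
$a.\out a\approx_a\nil$.

\begin{definition}[{\cite[Definition 1]{ABD}}]\label{def:old}
The relation $\approx_a$ is the largest symmetric relation $\R$ such that,
whenever $P\R Q$:
\begin{enumerate}
\item each $P\tr{\out a}P'$ has an answer $Q\wtr{\out a}Q'$ with $P'\R Q'$;
\item each $P\tr\theta P'$ has an answer $Q\wtr\gamma Q'$, for some
$\gamma$, with
$(P'\mid\out{\gamma\setminus\theta})\R(Q'\mid\out{\theta\setminus\gamma})$.
\end{enumerate}
\end{definition}

Call $Q$ \emph{mute} if $Q$ and all its derivatives have only
$\tau$-transitions. A mute process must always answer with
$\gamma=\emptyset$ and cannot answer an output. Hence
\begin{equation}\label{eq:mute}
\text{if $P\wtr{\out c}P'$ and $Q$ is mute, then $P\not\approx_a Q$.}
\end{equation}

\runin{First Counterexample: Borrowed Messages.}
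Clause 2 allows $\gamma\not\subseteq\theta$. The answer may thus borrow a
message, even when a context makes sure that no such message exists.

\begin{proposition}\label{prop:cex1}
Let $a\neq c$, $T=\atm(\wt c.\End)$ and $U=a.(\out c\mid\out a)$. Then
\[
\out c\approx_a T,\qquad T\approx_a U,\qquad \out c\not\approx_a U,\qquad
T\hide0a\not\approx_a U\hide0a .
\]
So $\approx_a$ is neither transitive nor preserved by hiding.
\end{proposition}

\begin{proof}
Let $\mathcal T$ consist of $T$ and the blocks that it reaches. The log
$\wt c$ fits every state, so these blocks never fail. Thus every
$X\in\mathcal T$ has only $\tau$-transitions, each leading into
$\mathcal T$ or to $\out c$, and $X\Rightarrow\out c$.

The pairs $(X,\out c)$, their converses and the identity satisfy
Definition~\ref{def:old}. Indeed, $\out c$ answers each $\tau$ by standing
still, and $X$ answers the output by $X\Rightarrow\out c\tr{\out c}\nil$.

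So do the pairs $(X,U)$, their converses and the identity. Neither $X$ nor
$U$ has an output transition. The process $U$ answers a $\tau$ inside
$\mathcal T$ by standing still. It answers $X\tr\tau\out c$ by
$U\tr a\out c\mid\out a$, with $\theta=\emptyset$ and $\gamma=\{a\}$.
Conversely, $X$ answers this input by $X\Rightarrow\out c$, with
$\theta=\{a\}$ and $\gamma=\emptyset$. In both cases the resulting pair is
$(\out c\mid\out a,\ \out c\mid\out a)$.

The only transition of $U$ is an input, so $\out c\not\approx_a U$.
Finally, $U\hide0a$ has no transition at all, while $T\hide0a$ has a weak
output on $c$, and~\eqref{eq:mute} applies.\qed
\end{proof}

In the hiding case of~\cite[Appendix A]{ABD}, the argument overlooks that
the answer may consume more private messages than are available.

\runin{Second Counterexample: Exact Snapshots.}
Changing the game is not enough. Under hiding, \texttt{orElse} can detect
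that a message is temporarily absent. This conflicts with the basic
asynchronous law, which is \rn{asy} in~\cite[Table 4]{ABD}.

\begin{proposition}\label{prop:cex2}
For the derived transitions, no relation that is preserved by parallel
composition and hiding, and that relates only processes with the same weak
outputs, relates $a.\out a$ to $\nil$.
\end{proposition}

\begin{proof}
Let $K=\atm(\rd a.\End\orelse\wt c.\End)$ with $c\ne a$. We have
$(K\mid a.\out a)\hide1a\tr\tau(K\mid\out a)\hide0a$. Now $K$ can take a
snapshot without $a$ and commit its second branch, after which $c$ is
output. In $(K\mid\nil)\hide1a$, the private message stays in place until
$K$ commits. The snapshot therefore contains $a$, the first branch is
selected, and the only possible outcome is $(\nil\mid\nil)\hide0a$. This
process is mute.\qed
\end{proof}

Together with $a.\out a\approx_a\nil$ and~\eqref{eq:mute}, these two
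processes refute the original theorem a second time.

\section{Amended Bisimulation Semantics}\label{sec:amend}

We make one change for each counterexample.

\runin{Labeled Semantics by Rules.}
From now on, transitions are those generated by Table~\ref{tab:lts}. Its
first group of rules lists exactly the derived transitions of outputs,
inputs and transactions. Its second group is the axiomatic presentation
offered in~\cite[Proposition 1]{ABD} and used throughout the congruence
argument there.

Rule \rn{hid} of that presentation is not valid for derived transitions:
the process $K$ above can take an empty snapshot, but $K\hide1a$ cannot.
Adopting the rule means that a snapshot may be inaccurate on private names,
as it already may on public ones. The preemption of \texttt{orElse} is then
relative to that snapshot. A commit still consumes messages that are really
present, in a single transition. By Proposition~\ref{prop:cex2}, some
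change to the transitions is unavoidable if the asynchronous law is to be
kept.

\begin{table}[t]
\centering\small
\fbox{$\begin{array}{ll}
\rn{out},\rn{in},\rn{rep} & \out a\tr{\out a}\nil\qquad a.P\tr aP\qquad
  {*a}.P\tr aP\mid{*a}.P\\
\rn{atSt} & \atm(M)\tr\tau\blk{(M)_{\rho;\epsilon}}M
  \quad\text{for every }\rho\\
\rn{atPass} & \blk AM\tr\tau\blk{A'}M\quad\text{if }A\mapsto A'\\
\rn{atRe} & \blk{(\Retry)_{\rho;\delta}}M\tr\tau\atm(M)\\
\rn{atFail} & \blk{(\End)_{\rho;\delta}}M\tr\tau\atm(M)
  \quad\text{if }\RD(\delta)\ne\emptyset\\
\rn{atOk} & \blk{(\End)_{\rho;\delta}}M\tr{\RD(\delta)}
  \out{\WT(\delta)}\\[0.8em]
\rn{par} & P\mid Q\tr\mu P'\mid Q\quad\text{if }P\tr\mu P'\\
\rn{com} & P\mid Q\tr\tau P'\mid Q'
  \quad\text{if }P\tr{\out a}P'\text{ and }Q\tr aQ'\\
\rn{hid} & P\hide na\tr\mu P'\hide na
  \quad\text{if }P\tr\mu P'\text{ and $a$ is not in $\mu$}\\
\rn{hidOut} & P\hide na\tr\tau P'\hide{n+1}a
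  \quad\text{if }P\tr{\out a}P'\\
\rn{hidAt} & P\hide{n+m}a\tr\theta P'\hide na
  \quad\text{if }P\tr{\theta\uplus\{a^m\}}P'\text{ and }a\notin\theta
\end{array}$}
\vspace{0.5em}
\caption{Transition rules. The mirror images of the rules for parallel
composition are omitted.}\label{tab:lts}
\end{table}

A \emph{configuration} $C,D,\dots$ is a pair $P;\sigma$. Its \emph{steps}
apply a transition of $P$ to the state:
\[
P;\sigma\to P';\sigma\uplus\{a\}\ \text{ if }P\tr{\out a}P',
\qquad\quad
P;\sigma\uplus\theta\to P';\sigma\ \text{ if }P\tr\theta P'.
\]

\runin{Asynchronous Bisimulation without Borrowing.}
The proof of Proposition~\ref{prop:cex1} applies unchanged to
Table~\ref{tab:lts}, so the game must be amended too. We give the answering
process exactly the messages that the challenge consumed. It may run for
several steps, and it keeps whatever is left over.

\begin{definition}[amended bisimilarity]\label{def:new}
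The relation $\approx_*$ is the largest symmetric relation $\R$ on
processes such that, whenever $P\R Q$:
\begin{enumerate}
\item each $P\tr{\out a}P'$ has an answer
$Q;\emptyset\to^*Q';\rho\uplus\{a\}$ with $P'\R(Q'\mid\out\rho)$;
\item each $P\tr\theta P'$ has an answer $Q;\theta\to^*Q';\rho$ with
$P'\R(Q'\mid\out\rho)$.
\end{enumerate}
\end{definition}

Every answer of Definition~\ref{def:old} that does not borrow is still
allowed: if $Q\wtr\gamma Q'$ and $\gamma\subseteq\theta$, then
$Q;\theta\to^*Q';\theta\setminus\gamma$. In particular, the weak
asynchronous bisimulations in the sense of~\cite{ACS} between
transaction-free processes are contained in $\approx_*$.

\begin{theorem}\label{th:main}
The relation $\approx_*$ is a congruence. That is, it is an equivalence,
and $P\approx_*Q$ implies, for all $a$, $n$ and $R$,
\[
\begin{array}{c}
a.P\approx_*a.Q,\qquad {*a}.P\approx_*{*a}.Q,\qquad
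P\hide na\approx_*Q\hide na,\\[0.3em]
P\mid R\approx_*Q\mid R,\qquad R\mid P\approx_*R\mid Q .
\end{array}
\]
\end{theorem}

\runin{Bisimulation on Configurations.}
The proof uses a game with no input labels. We lift three operations to
configurations:
\[
\begin{array}{c}
(P;\sigma)+\rho=P;\sigma\uplus\rho,\qquad
(P;\sigma)\mid(Q;\rho)=P\mid Q;\sigma\uplus\rho,\\[0.3em]
(P;\sigma\uplus\{a^n\})\setminus a=P\hide na;\sigma\quad(a\notin\sigma).
\end{array}
\]

\begin{definition}[configuration bisimilarity]\label{def:conf}
A relation $\R$ on configurations is a \emph{simulation} if, whenever
$C\R D$:
\begin{description}
\item[\rn{add}] $(C+a)\R(D+a)$ for every $a$;
\item[\rn{take}] if $C=C'+a$, then $D\to^*D'+a$ for some $D'$ with
$C'\R D'$;
\item[\rn{step}] if $C\to C'$, then $D\to^*D'$ for some $D'$ with
$C'\R D'$.
\end{description}
We write $\approx_c$ for the largest symmetric simulation.
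\end{definition}

The identity is a simulation, and by iterating \rn{step} one sees that
simulations compose. Hence $\approx_c$ is an equivalence.
Theorem~\ref{th:main} follows from the next two propositions, which are
proved in Appendix~\ref{app:cong}.

\begin{proposition}\label{prop:closure}
Let $\Srel$ be the least relation that contains $\approx_c$ and is closed
under the following rules. Then $\Srel$ equals $\approx_c$.
\begin{description}
\item[\rn{c-pre}] If $P;\emptyset\approx_cQ;\emptyset$, then
$(a.P;\sigma)\Srel(a.Q;\sigma)$ and $({*a}.P;\sigma)\Srel({*a}.Q;\sigma)$.
\item[\rn{c-par}] If $C_1\Srel D_1$ and $C_2\Srel D_2$, then
$(C_1\mid C_2)\Srel(D_1\mid D_2)$.
\item[\rn{c-hid}] If $C\Srel D$ and $k\ge0$, then
$\bigl((C\setminus a)+\{a^k\}\bigr)\Srel\bigl((D\setminus a)+\{a^k\}\bigr)$.
\end{description}
\end{proposition}

\begin{proposition}\label{prop:same}
$P\approx_*Q$ if and only if $P;\emptyset\approx_cQ;\emptyset$.
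\end{proposition}

\runin{Atomic Expressions and Laws.}
The remaining contexts have an atomic expression in the hole. For these the
original equivalence needs no amendment.

\begin{definition}[{\cite[Definition 2]{ABD}}]
We have $M\backsimeq N$ if, for every $\sigma$, either
$(M)_{\sigma;\epsilon}$ and $(N)_{\sigma;\epsilon}$ both evaluate to
$\Retry$, or they evaluate to $(\End)_{\sigma;\delta}$ and
$(\End)_{\sigma;\delta'}$ with
$(\sigma\setminus\RD(\delta))\uplus\WT(\delta)
=(\sigma\setminus\RD(\delta'))\uplus\WT(\delta')$.
\end{definition}

The first claim below is Theorem~2 of~\cite{ABD}, exactly as stated there.
Both results are proved in Appendix~\ref{app:atom}.

\begin{theorem}\label{th:atom}
The relation $\backsimeq$ is a congruence on atomic expressions. Moreover,
$M\backsimeq N$ implies $\atm(M)\approx_*\atm(N)$.
\end{theorem}

\begin{proposition}\label{prop:laws}
The three process laws of~\cite[Table 4]{ABD} hold for $\approx_*$:
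\[
a.\out a\approx_*\nil,\qquad
\atm(\rd a.\wt a.\End)\approx_*\nil,\qquad
\atm(\rd a.\End)\approx_*a.\nil .
\]
\end{proposition}

\section{Future and Related Works}\label{sec:rel}

The calculus, the transition rules and the goal of
Theorems~\ref{th:main} and~\ref{th:atom} are due to Acciai, Boreale and
Dal Zilio~\cite{ABD}. The list of branches in Appendix~\ref{app:atom} is a
variant of their normal form for transactions. We have not found the two
counterexamples in the literature.

The game on configurations is not our invention. Honda and
Tokoro~\cite{HT} let a process receive any message at any time, and
Selinger~\cite{Sel} describes asynchronous agents as agents composed with a
buffer. Amadio, Castellani and Sangiorgi~\cite{ACS} characterize
asynchronous bisimilarity by closure under added messages, and
Proposition~\ref{prop:same} is an analogue of that result for multiset
inputs.

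The closest techniques come from open Petri nets. Baldan, Corradini, Ehrig,
Heckel and K\"onig~\cite{BCEHK} observe the insertion and removal of tokens
and prove that the resulting bisimilarities are congruences for net
composition. Baldan, Bonchi and Gadducci~\cite{BBG} relate open nets to
asynchronous CCS through an encoding. The net-symbolic bisimulation of
Bonchi and Montanari~\cite{BM}, a strong equivalence, requires an answer to
use only tokens that the challenge used, just as Definition~\ref{def:new}
does. These works do not treat \AtCCS. We carry out the argument directly
on terms, with replication and hiding, and need no encoding. Showing that a
closure under operators is a bisimulation is a standard method, and the
last step of Proposition~\ref{prop:same} is the usual soundness argument
for a bisimulation up to~\cite{SM}.

We have not re-examined the encodings or the may-testing results
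of~\cite{ABD}. Another direction is to keep exact snapshots on private
names and develop the finer theory that results. By
Proposition~\ref{prop:cex2}, such a theory must distinguish $a.\out a$ from
$\nil$.

\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:cong}

We begin by restating the structural rules in terms of configurations.

\begin{lemma}\label{lem:steps}
\begin{enumerate}
\item If $C\to C'$, then $C+\rho\to C'+\rho$, $\ C\mid D\to C'\mid D$,
$\ D\mid C\to D\mid C'$ and $C\setminus a\to C'\setminus a$.
\item A step of $P_1\mid P_2;\sigma$ either is a step of one component on
the state, or amounts to such a step of one component followed by such a
step of the other.
\item Every step of $(C\setminus a)+\{a^k\}$ leads to
$(C'\setminus a)+\{a^k\}$ for some step $C\to C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step stays enabled when messages are added. The claims on parallel
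composition are rules \rn{par} and \rn{com}, the latter being an output to
the state followed by an input from it. For hiding, let
$C=P;\sigma\uplus\{a^n\}$ with $a\notin\sigma$. An output of $P$ on another
name corresponds to \rn{hid}, and an output on $a$ to \rn{hidOut}. A
consumption of $\theta\uplus\{a^m\}$, with $\theta\subseteq\sigma$ and
$m\le n$, corresponds to \rn{hidAt}, which coincides with \rn{hid} when
$m=0$. No label of $P\hide na$ mentions $a$, so the $k$ outer messages are
untouched.\qed
\end{proof}

We use part 1 without further mention to lift runs through the three
operations.

\runin{Proof of Proposition~\ref{prop:closure}.}
The relation $\Srel$ is symmetric, so it suffices to show that it is a
simulation. Pairs in $\approx_c$ satisfy all three clauses, which leaves
the three rules.

Clauses \rn{add} and \rn{take} follow by induction on the derivation of the
pair. In \rn{c-pre} the two states are equal and arbitrary. In \rn{c-par}
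we add the message to the first factor, or take it from a factor that holds
it. In \rn{c-hid} a message on $a$ only changes $k$, and a message on
$b\ne a$ is handled by the premise, since
$(C+b)\setminus a=(C\setminus a)+b$.

With these two clauses available for all of $\Srel$, we prove \rn{step} by
induction on the size of the left-hand process.
\begin{description}
\item[\rn{c-pre}] Both sides perform the input. This gives
$P;\sigma\approx_cQ;\sigma$ or, for replication, the pair
$(P;\sigma)\mid({*a}.P;\emptyset)$ and $(Q;\sigma)\mid({*a}.Q;\emptyset)$,
which is in $\Srel$ by \rn{c-pre} and \rn{c-par}.

\item[\rn{c-hid}] By Lemma~\ref{lem:steps}(3), the step comes from some
$C\to C'$. Induction gives $D\to^*D'$ with $C'\Srel D'$. We lift this run
and apply \rn{c-hid}.

\item[\rn{c-par}] Let $C_i=P_i;\sigma_i$, and suppose that $P_1$ moves
alone (the case of $P_2$ is symmetric). Then $C_1+\sigma_2\to C_1'$, and
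the step leads to $C_1'\mid(P_2;\emptyset)$. Repeated use of \rn{take}
gives $D_2\to^*D_2'+\sigma_2$ with $(P_2;\emptyset)\Srel D_2'$. By \rn{add}
we have $(C_1+\sigma_2)\Srel(D_1+\sigma_2)$, so induction gives
$D_1+\sigma_2\to^*D_1'$ with $C_1'\Srel D_1'$. Hence
\[
D_1\mid D_2\ \to^*\ D_1\mid(D_2'+\sigma_2)\ =\ (D_1+\sigma_2)\mid D_2'
\ \to^*\ D_1'\mid D_2',
\]
and the new pair is again an instance of \rn{c-par}. The argument uses
induction only for the component that moves, and leaves the other left-hand
process unchanged. We may therefore apply it twice in the remaining case of
Lemma~\ref{lem:steps}(2).\qed
\end{description}

As a consequence, outputs may be moved into the state.

\begin{lemma}\label{lem:absorb}
$\out\rho;\sigma\approx_c\nil;\sigma\uplus\rho$ and
$P\mid\out\rho;\sigma\approx_cP;\sigma\uplus\rho$.
\end{lemma}

\begin{proof}
The pairs $(\out a;\sigma,\ \nil;\sigma\uplus\{a\})$ and
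$(P\mid\nil;\sigma,\ P;\sigma)$, with their converses and the identity,
form a simulation. In the first kind of pair, the only step of the left
side leads to the right side. In the second kind, both sides have the same
steps. Now use \rn{c-par} to move the outputs into the state one at a time,
discarding each $\nil$ that remains.\qed
\end{proof}

\runin{Proof of Proposition~\ref{prop:same}.}
Suppose $P;\emptyset\approx_cQ;\emptyset$. If $P\tr{\out a}P'$, then
\rn{step} and \rn{take} give $Q;\emptyset\to^*Q';\rho\uplus\{a\}$. If
$P\tr\theta P'$, then \rn{add} and \rn{step} give $Q;\theta\to^*Q';\rho$.
In both cases
$P';\emptyset\approx_cQ';\rho\approx_cQ'\mid\out\rho;\emptyset$ by
Lemma~\ref{lem:absorb}. So these pairs $(P,Q)$ satisfy
Definition~\ref{def:new}.

Conversely, let $\mathcal R=\{(P;\sigma,\ Q;\sigma)\mid P\approx_*Q\}$.
This relation is symmetric and satisfies \rn{add} and \rn{take}. A step
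$P;\sigma\to P';\sigma'$ comes from a transition of $P$. Adding the
untouched messages to the answer of Definition~\ref{def:new}, we obtain
\[
Q;\sigma\to^*Q';\sigma'\uplus\rho\quad\text{with}\quad
(P';\sigma')\R(Q'\mid\out\rho;\sigma')\approx_cQ';\sigma'\uplus\rho .
\]
Since $\approx_c$ is a transitive simulation, the composite
$\mathcal R{\approx_c}$ is a simulation. Then
${\approx_c}\mathcal R{\approx_c}$ is a symmetric simulation that contains
$\mathcal R$.\qed

\runin{Proof of Theorem~\ref{th:main}.}
By Proposition~\ref{prop:same}, $\approx_*$ is $\approx_c$ at the empty
state, and hence an equivalence. By Proposition~\ref{prop:closure}, it is
preserved by both prefixes and by parallel composition. For hiding,
\rn{add} gives $P;\{a^n\}\approx_cQ;\{a^n\}$, and \rn{c-hid} with $k=0$
gives $P\hide na;\emptyset\approx_cQ\hide na;\emptyset$.\qed

\section{Proofs of Theorem~\ref{th:atom} and Proposition~\ref{prop:laws}}
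\label{app:atom}

The \emph{branches} of an expression form a list of logs. We set
$\br(\End)=[\epsilon]$ and $\br(\Retry)=[\,]$. The list $\br(\alpha.M)$
prefixes $\alpha$ to each entry of $\br(M)$, and $\br(M\orelse N)$ is
$\br(M)$ followed by $\br(N)$. Let $M[\sigma]$ be the first branch of $M$
that fits $\sigma$, if there is one.

\begin{lemma}\label{lem:eval}
Every evaluation of $(M)_{\sigma;\epsilon}$ terminates. The result is
$(\End)_{\sigma;M[\sigma]}$ if $M[\sigma]$ is defined, and has the form
$(\Retry)_{\sigma;\delta}$ otherwise.
\end{lemma}

\begin{proof}
Count $2$ for each \texttt{orElse} between expressions, and $1$ for each
ongoing \texttt{orElse}, prefix, $\End$ and $\Retry$. Every rule decreases
the total, and only terms $(\End)_{\sigma;\delta}$ and
$(\Retry)_{\sigma;\delta}$ are irreducible.

Let $\br((N)_{\sigma;\delta})$ prefix $\delta$ to each entry of $\br(N)$,
and treat the ongoing \texttt{orElse} by concatenation. Every log recorded
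during evaluation fits $\sigma$. Each rule preserves the first fitting
entry of the list, or its absence. Indeed, \rn{ARdF} deletes only entries
that do not fit, and \rn{AOE} only entries that follow a fitting one. Rules
\rn{AOL} and \rn{AOR} follow by induction, and the other rules leave the
list unchanged.\qed
\end{proof}

An \emph{$M$-process} is $\atm(M)$ or a block $\blk AM$ with
$(M)_{\rho;\epsilon}\mapsto^*A$ for some $\rho$. Such a block is
\emph{settled} if $\delta=M[\rho]$ is defined and has no reads. All other
$M$-processes are \emph{open}.

\begin{lemma}\label{lem:open}
Let $X$ be an open $M$-process. For a log $\delta$ that fits $\sigma$, put
$E(\sigma,\delta)=\nil;(\sigma\setminus\RD(\delta))\uplus\WT(\delta)$.
\begin{enumerate}
\item Every step of $X;\sigma$ leads either to $X';\sigma$ with $X'$ an
open $M$-process, or to some $C\approx_cE(\sigma,\delta)$, where
$\delta=M[\rho]$ for some $\rho$ and $\delta$ fits $\sigma$.
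\item If $\delta=M[\rho]$ fits $\sigma$, then $X;\sigma\to^*C$ for some
$C\approx_cE(\sigma,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The only steps that leave the open processes are a commit and the start
of a settled block. Lemmas~\ref{lem:eval} and~\ref{lem:absorb} deal with a
commit. A settled block has only $\tau$-transitions, each leading to a
settled block with the same $\delta$ or to $\out{\WT(\delta)}$, and it can
always reach the latter. Pairing these blocks with $\out{\WT(\delta)}$ at
every state, and adding the converses and the identity, thus gives a
simulation. Lemma~\ref{lem:absorb} then applies again.

(2) An open block evaluates to $\Retry$ or to a log with a read, so it
returns to $\atm(M)$ by \rn{atRe} or \rn{atFail}. From $\atm(M)$ we take
the snapshot $\rho$, evaluate, commit, and apply
Lemma~\ref{lem:absorb}.\qed
\end{proof}

\runin{Proof of Theorem~\ref{th:atom}.}
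Define the partial function
$\sem M\sigma=(\sigma\setminus\RD(\delta))\uplus\WT(\delta)$, where
$\delta=M[\sigma]$. By Lemma~\ref{lem:eval}, $M\backsimeq N$ says that
$\sem M=\sem N$. The definition of branches gives
\[
\begin{array}{rcl}
\sem{\rd a.M}\sigma&=&\sem M(\sigma\setminus\{a\})
  \text{ if $a\in\sigma$, and undefined otherwise},\\
\sem{\wt a.M}\sigma&=&\sem M\sigma\uplus\{a\},\\
\sem{M\orelse N}\sigma&=&\sem M\sigma
  \text{ if this is defined, and }\sem N\sigma\text{ otherwise}.
\end{array}
\]
The right-hand sides depend only on $\sem M$ and $\sem N$, so $\backsimeq$
is a congruence.

Now let $M\backsimeq N$. Consider the pairs $(X;\sigma,\ Y;\sigma)$ of an
open $M$-process $X$ and an open $N$-process $Y$, together with their
converses and $\approx_c$. We claim that this is a simulation. Clauses
\rn{add} and \rn{take} hold because the states are equal and arbitrary. For
\rn{step}, by symmetry we consider only steps of $X$. A step to an open
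process is answered by standing still.

Any other step leads, by Lemma~\ref{lem:open}(1), to some
$C\approx_cE(\sigma,\delta)$, where $\delta=M[\rho_0]$ fits $\sigma$. Put
$\rho=\RD(\delta)$. Since $\rho\subseteq\rho_0$, no earlier branch fits
$\rho$. Hence $M[\rho]=\delta$ and $\sem N\rho=\sem M\rho=\WT(\delta)$. So
$\delta'=N[\rho]$ is defined, it fits $\rho\subseteq\sigma$, and
\[
E(\sigma,\delta')=\nil;(\sigma\setminus\rho)\uplus\sem N\rho
=E(\sigma,\delta).
\]
Lemma~\ref{lem:open}(2), applied to $Y$, provides the answer.
Proposition~\ref{prop:same} now gives $\atm(M)\approx_*\atm(N)$.\qed

\runin{Proof of Proposition~\ref{prop:laws}.}
Take the following pairs at every state $\sigma$, with their converses and
$\approx_c$:
\begin{itemize}
\item $(a.\out a;\sigma,\ \nil;\sigma)$;
\item $(X;\sigma,\ \nil;\sigma)$, for $X$ an open
$(\rd a.\wt a.\End)$-process;
\item $(X;\sigma,\ a.\nil;\sigma)$, for $X$ an open $(\rd a.\End)$-process.
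\end{itemize}
Clauses \rn{add} and \rn{take} are again immediate, and steps between open
processes are answered by standing still. In the first two families, every
other step leads to a configuration equivalent to $\nil;\sigma$, by
Lemmas~\ref{lem:absorb} and~\ref{lem:open}. In the third, every other step
of either side needs $a\in\sigma$ and leads to
$\nil;\sigma\setminus\{a\}$ up to $\approx_c$. The opposite side reaches
the same class by its input or by Lemma~\ref{lem:open}(2). The relation is
therefore a symmetric simulation, and Proposition~\ref{prop:same}
applies.\qed

\end{document}
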